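\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}

\def\BB{\mathcal{B}}
\def\PP{\mathcal{P}}
\def\Ab{\mathbf{A}}
\def\Ebb{\mathbb{E}}
\def\one{\mathbf{1}}

\title{A short proof of the existence of homomorphism measures in Markov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy proved that a triangle-free graph has a
homomorphism measure in a Markov space as soon as its complete bipartite
subgraphs have one. We deduce this directly from the axioms by a short
induction, which neither builds measures from the Markov chain nor compares
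orderings of the nodes. The tool is a one-node form of the axioms. We use it
also in a short proof of their theorem on the finiteness and stepfunction
approximation of these measures for bipartite graphs.
\end{abstract}

\section{Introduction}

In dense graph limit theory \cite{Lov}, the homomorphisms of a graph $G=(V,E)$
into a graphon $W$ on a probability space $(J,\pi)$ are described by the measure
\begin{equation}\label{EQ:GRAPHON}
\prod_{uv\in E}W(x_u,x_v)\,d\pi^V(x),
\end{equation}
whose total mass is the density of $G$. The formula still makes sense for
unbounded graphons, such as those of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}.
Limits of sparser graphs, however, may be singular measures on $J^2$
\cite{KLS0,BS}, and then there is nothing to multiply. Kunszenti-Kov\'acs,
Lov\'asz and Szegedy found a substitute for \eqref{EQ:GRAPHON}, first for the
orthogonality graph on a sphere \cite{KLS1} and then in general \cite{KLS}. We
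give simpler proofs of their answers to two questions.

\medskip

(i) {\it When is there a measure that obeys the same rules as
\eqref{EQ:GRAPHON}?}

\medskip

(ii) {\it When is this measure finite, and the limit of its discretizations?}

\medskip

We recall the definitions from \cite{KLS}. A {\it Markov space} $(J,\BB,\eta)$
is a standard Borel space with a symmetric probability measure $\eta$ on $J^2$;
the marginal of $\eta$ is called $\pi$. A {\it measure family} on $G$ assigns a
sigma-finite measure $\mu_S$ on $J^S$ to each $S\subseteq V$, where
$\mu_\emptyset$ is the unit mass on a point. Call two sets $A,B\subseteq V$ {\it
separated} if no edge joins $A\setminus B$ to $B\setminus A$. The family is
\begin{itemize}
\item {\it normalized}, if $\mu_{\{v\}}=\pi$ for $v\in V$ and
    $\mu_{\{u,v\}}=\eta$ for $uv\in E$;
\item {\it decreasing}, if for $S\subseteq T$ the marginal of $\mu_T$ on $J^S$
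    is absolutely continuous with respect to $\mu_S$; in this case $\mu_T$ has a
    disintegration $\nu_{S,T}=(\nu_{S,T,x}:\,x\in J^S)$ with respect to $\mu_S$
    (Proposition \ref{PROP:DISINT});
\item {\it Markovian}, if it is decreasing and, for all separated $A,B$ and
    $S=A\cap B$,
\begin{equation}\label{EQ:MARKOV}
\nu_{S,A\cup B,x}=\nu_{S,A,x}\times\nu_{S,B,x}
\qquad\text{for $\mu_S$-almost all $x$.}
\end{equation}
\end{itemize}
We call a family with all three properties {\it good}. The graph $G$ is {\it
well-measured} if it has a good family, and then $\eta^G=\mu_V$ is its
homomorphism measure. The following results are numbered as in \cite{KLS}. The
second is the main theorem.

\begin{theorem}\label{THM:UNIQUE}
A triangle-free graph has at most one good family in a given Markov space.
\end{theorem}

\begin{theorem}\label{THM:MAIN}
If all complete bipartite subgraphs of a triangle-free graph $G$ are
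well-measured in a Markov space, then so is $G$.
\end{theorem}

For sufficient conditions in terms of $\eta$, write
$d\eta(y,x)=dP_y(x)\,d\pi(y)$ with probability measures $P_y$. A {\it random
$k$-star} consists of a center $y$ drawn from $\pi$ and leaves $x_1,\dots,x_k$
drawn independently from $P_y$. Let $\sigma_k$ be the distribution of its
leaves. The space is {\it $k$-loose} if $\sigma_k\ll\pi^k$, and {\it
$(k,p)$-loose} if in addition $d\sigma_k/d\pi^k\in L^p(\pi^k)$.

\begin{corollary}\label{COR:GIRTH}
Graphs of girth at least $5$ and maximum degree at most $k$ are well-measured in
every $k$-loose Markov space.
\end{corollary}

Consider a sequence $(\PP_n)$ of successively finer finite Borel partitions of
$J$ into sets of positive measure. It is {\it exhausting} if its classes
generate $\BB$ up to $\pi$-nullsets. Put
\[
W_n(x,y)=\frac{\eta(C\times D)}{\pi(C)\pi(D)}\qquad(x\in C\in\PP_n,\ y\in D\in\PP_n),
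\]
and let $\eta_n^G$ be the measure \eqref{EQ:GRAPHON} for $W=W_n$. The measure
$\eta^G$ is {\it partition approximable} if $\eta_n^G(C)\to\eta^G(C)$ for every
exhausting sequence and every {\it box} $C=\prod_{v\in V}C_v$ $(C_v\in\BB)$.

\begin{theorem}\label{THM:DENSITY}
Let $a,b$ be positive integers, and consider an $(a,b)$-loose Markov space; if
$a=1$, assume that it is also $b$-loose. Let $G$ be a bipartite graph with
classes $X$ and $Y$, whose degrees are at most $a$ in $Y$ and at most $b$ in
$X$. Then $G$ is well-measured, and $\eta^G$ is finite and partition
approximable.
\end{theorem}

The proviso for $a=1$ is not stated in \cite{KLS}, but the assertion is false
without it (Example \ref{EXA:A1}).

\medskip

Our proofs differ from the original ones as follows.

\medskip

(a) The proof of Theorem \ref{THM:MAIN} in \cite[Sections 4--5]{KLS} starts from
the Markov chain. For every ordering of $V$ it builds a measure by attaching
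disintegrated random stars, a method going back to \cite{LSS,KLS1}. It then
shows that the result is independent of choices made on nullsets, shows by a
separate induction on permutations that it is independent of the ordering, and
verifies the axioms.

We dispense with this construction. The decreasing and Markov properties
together amount to a single recurrence (Lemma \ref{LEM:NODE}). Induction
supplies all the kernels in this recurrence and all the measures except
$\mu_V$, and one line shows that the equations for $\mu_V$ are consistent.
Random stars and looseness play no role. We keep two observations from the
reordering lemma of \cite[Section 5.4]{KLS}: nonadjacent nodes commute, and a
triangle-free graph with disconnected complement is complete bipartite.

\medskip

(b) The proof of Theorem \ref{THM:DENSITY} in \cite[Section 6]{KLS} uses
Hatami's theorem \cite{Hat} that $K_{a,b}$ is weakly norming, and a bipartite
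version of Markov spaces. It passes from total masses to special boxes and then
to all boxes, and finally invokes Theorem \ref{THM:MAIN}. We keep its formula
for $\eta^G$, and its plan of proving $L^b$-convergence of star densities from
convergence of their norms and then applying Finner's inequality from both
sides. But we put a weight on the center of the star, which handles all boxes
at once. Two applications of Jensen's inequality replace graph norms, and Lemma
\ref{LEM:NODE} replaces Theorem \ref{THM:MAIN}.

\medskip

No result of \cite{KLS} is used below. The proof of the main theorem is
contained in Sections \ref{SEC:PRELIM} and \ref{SEC:MAIN}.

\section{Preliminaries}\label{SEC:PRELIM}

\subsection{Notation}

Graphs are finite and simple, and both classes of a complete bipartite graph are
nonempty. The set of neighbors of $v$ is $N(v)$. We abbreviate $S\cup\{v\}$ and
$S\setminus\{v\}$ to $S+v$ and $S-v$. The restriction of $x\in J^V$ to $S$ is
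$x_S$, and $g\cdot\mu$ is the measure with density $g$ with respect to $\mu$.

\subsection{Kernels and disintegration}

This subsection contains standard measure theory. Let $S$ and $D$ be disjoint
finite sets. A {\it kernel} from $S$ to $D$ is a family of measures
$\kappa_x=g(x,\cdot)\cdot p_x$ $(x\in J^S)$ on $J^D$, where $(p_x)$ is a
measurable family of probability measures and $g\ge0$ is a finite Borel
function. If $A\supseteq S$ is disjoint from $D$ and $\mu$ is a sigma-finite
measure on $J^A$, then
\[
d(\mu\kappa)(x,y)=d\kappa_{x_S}(y)\,d\mu(x)
\]
defines a measure $\mu\kappa$ on $J^{A\cup D}$. It is sigma-finite because $g$
is finite. Applying several kernels in succession amounts to applying a single
kernel: compose the families $p$ and multiply the functions $g$. If $\kappa$ and
$\lambda$ are kernels from subsets of $A$ to disjoint sets outside $A$, then
Tonelli's theorem gives
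\begin{equation}\label{EQ:TONELLI}
\mu\kappa\lambda=\mu(\kappa\times\lambda)=\mu\lambda\kappa .
\end{equation}

\begin{prop}\label{PROP:DISINT}
Let $\mu$ and $\gamma$ be sigma-finite measures on $J^S$ and $J^{S\cup D}$. Then
$\gamma=\mu\kappa$ for some kernel $\kappa$ if and only if the marginal of
$\gamma$ on $J^S$ is absolutely continuous with respect to $\mu$. The measure
$\kappa_x$ is determined for $\mu$-almost all $x$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, write $\gamma=h\cdot\gamma_0$ with
$\gamma_0$ finite and $0<h<\infty$. The marginal of $\gamma_0$ is $r\cdot\mu$
for a finite function $r$. The disintegration theorem for finite measures
\cite[Chapter 10]{Bog} gives a measurable family $p$ of probability measures
with $\gamma_0=(r\cdot\mu)p$, and we take $g(x,y)=r(x)h(x,y)$.

If $\mu\kappa=\mu\kappa'$, divide both kernels by $1+g+g'$ to make their masses
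at most $1$. They then agree almost everywhere on each set of a countable
generating algebra, which proves uniqueness.
\end{proof}

\subsection{The Markov property at one node}

Consider a decreasing family, sets $A,B\subseteq V$, and $S=A\cap B$. By the
uniqueness in Proposition \ref{PROP:DISINT}, equation \eqref{EQ:MARKOV} says
that $\mu_{A\cup B}=\mu_S(\nu_{S,A}\times\nu_{S,B})$. By \eqref{EQ:TONELLI}, it
is therefore equivalent to
\begin{equation}\label{EQ:GLUE}
\mu_{A\cup B}=\mu_A\,\nu_{S,B},
\end{equation}
whichever version of $\nu_{S,B}$ is used (compare \cite[Section 2.3]{KLS}). The
next lemma reduces this to the case when a single node is added. It is an
analogue of the fact that recursive factorization implies the global Markov
property in graphical models \cite{Lau}.

\begin{lemma}\label{LEM:NODE}
A measure family on $G$ is decreasing and Markovian if and only if there are
kernels $\kappa_{v,N}$ from $N$ to $\{v\}$, for $v\in V$ and $N\subseteq N(v)$,
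such that
\begin{equation}\label{EQ:NODE}
\mu_S=\mu_{S-v}\,\kappa_{v,N(v)\cap S}\qquad(v\in S\subseteq V).
\end{equation}
In this case any version of $\nu_{N,N+v}$ can serve as $\kappa_{v,N}$.
\end{lemma}

\begin{proof}
For necessity and the last assertion, apply \eqref{EQ:GLUE} to the separated
sets $S-v$ and $(N(v)\cap S)+v$.

Conversely, assume \eqref{EQ:NODE}, and let $S\subseteq B$. Adding the nodes of
$B\setminus S$ to $S$ one at a time gives $\mu_B=\mu_S\kappa$, where $\kappa$ is
a composition of kernels $\kappa_{v,N}$. So the family is decreasing, and
$\kappa$ is a version of $\nu_{S,B}$. Now suppose that $S=A\cap B$ with $A,B$
separated. The added nodes have no neighbors in $A\setminus S$, so adding them
to $A$ in the same way uses the same kernels. Thus $\mu_{A\cup B}=\mu_A\kappa$,
which is \eqref{EQ:GLUE}.
\end{proof}

\section{Triangle-free graphs}\label{SEC:MAIN}

\begin{proof}[Proof of Theorem \ref{THM:UNIQUE}]
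We show by induction on $|S|$ that $\mu_S$ is determined. If $S$ is a clique,
then $|S|\le2$ and $\mu_S$ is prescribed. Otherwise $S$ contains two nonadjacent
nodes $u,v$, and \eqref{EQ:GLUE} gives $\mu_S=\mu_{S-v}\,\nu_{S-u-v,\,S-u}$. The
right side is determined by the measures of smaller sets.
\end{proof}

In particular, isomorphisms between induced subgraphs preserve the measures of a
good family.

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
We use induction on $|V|$. We may assume that $|V|\ge2$ and that $G$ is not
complete bipartite. Then the complement $\overline G$ is connected. Indeed,
otherwise $V$ splits into two nonempty sets that are completely joined in $G$,
and both are independent because $G$ has no triangle. In particular, $N(v)+v\ne
V$ for every node $v$.

By induction every graph $G-v$ has a good family, and by Theorem
\ref{THM:UNIQUE} these families agree where they overlap. So we have the
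measures $\mu_S$ for all $S\ne V$. Since $N(v)+v\neq V$, we also have all the
kernels $\kappa_{v,N}=\nu_{N,N+v}$, and \eqref{EQ:NODE} holds for $S\ne V$ by
Lemma \ref{LEM:NODE}.

Write $\kappa_v=\kappa_{v,N(v)}$. If $u\ne v$ are nonadjacent, then
\eqref{EQ:NODE} and \eqref{EQ:TONELLI} give
\[
\mu_{V-v}\,\kappa_v=\mu_{V-u-v}\,\kappa_u\kappa_v
=\mu_{V-u-v}\,\kappa_v\kappa_u=\mu_{V-u}\,\kappa_u .
\]
As $\overline G$ is connected, the sigma-finite measure $\mu_{V-v}\,\kappa_v$ is
the same for all $v$. Call it $\mu_V$. Now \eqref{EQ:NODE} holds for $S=V$ too,
so the family is decreasing and Markovian by Lemma \ref{LEM:NODE}. It is
normalized, since $G$ is neither a single node nor a single edge.
\end{proof}

\begin{remark}
The extension step does not involve $\eta$. It shows that for any graph on at
least two nodes with connected complement, with or without triangles, Markovian
families on the graphs $G-v$ that agree on overlaps extend to a Markovian family
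on $G$.
\end{remark}

\section{Approximation by stepfunctions}

We turn to Theorem \ref{THM:DENSITY}. We use two textbook facts about $L^p$ for
$1<p<\infty$ \cite[Chapters 3--4]{Bre}. First, bounded sequences have weakly
convergent subsequences. Second, if $F_n\to F$ weakly and
$\limsup\|F_n\|_p\le\|F\|_p$, then $F_n\to F$ in norm (the Radon--Riesz
theorem).

We also use Finner's inequality \cite{Fin}: if every element of $X$ lies in at
most $b$ of the sets $N_1,\dots,N_m\subseteq X$, then
\begin{equation}\label{EQ:FINNER}
\int_{J^X}\prod_{i=1}^m|F_i(x_{N_i})|\,d\pi^X(x)\le\prod_{i=1}^m\|F_i\|_b .
\end{equation}
(Integrate out the variables in turn, each time applying H\"older's inequality
to the at most $b$ factors that contain the variable.)

\subsection{Weighted stars}

Fix an exhausting sequence $(\PP_n)$. Such sequences exist: take generators
$B_1,B_2,\dots$ of $\BB$, and in step $n$ split a class along $B_n$ whenever
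both parts have positive measure. Let $\Ebb_n$ be the operator that averages
over the classes of $\PP_n$, and let $(\Ab g)(y)=\int g\,dP_y$. The integral
operator with kernel $W_n$ is $\Ab_n=\Ebb_n\Ab\Ebb_n$. These operators are
contractions of $L^1(\pi)$, and $\Ebb_ng\to g$ in $L^1$ by martingale
convergence. Hence $\Ab_ng\to\Ab g$ in $L^1$.

For a Borel function $f:J\to[0,1]$ and $k\ge0$, define a measure and a function
on $J^k$ by
\[
\sigma_k^f=\int_J f(y)\,P_y^{\otimes k}\,d\pi(y),\qquad
s_{k,n}^f(x)=\int_J f(y)\prod_{i=1}^kW_n(x_i,y)\,d\pi(y).
\]
For every box $C=C_1\times\dots\times C_k$ we have
\begin{equation}\label{EQ:WEAK}
\int_C s_{k,n}^f\,d\pi^k=\int_J f\prod_{i=1}^k\Ab_n\one_{C_i}\,d\pi
\ \longrightarrow\ \int_J f\prod_{i=1}^k\Ab\one_{C_i}\,d\pi=\sigma_k^f(C),
\end{equation}
because all factors take values in $[0,1]$ and converge in $L^1$.

Suppose that the space is $k$-loose. By Proposition \ref{PROP:DISINT}, the
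random $k$-star has distribution $\pi^k\psi_k$ for a kernel $\psi_k$ from the
leaves to the center. So $\sigma_k^f$ has density
\[
s_k^f(x)=\int_J f\,d\psi_{k,x}.
\]
For $k\ge1$ the space is then $(k-1)$-loose as well. Integrating out the last
variable turns $s_k^f$ into $s_{k-1}^f$, and $s_{k,n}^f$ into $s_{k-1,n}^f$.

\subsection{Convergence of star densities}

In this subsection the space is $(a,b)$-loose, so that $s_a^1\in L^b$. For
graphons and $f=1$, the following lemma is the step Sidorenko property of
$K_{a,b}$; see \cite[Proposition 14.13]{Lov} and \cite{KMPW}. As in \cite{KLS},
we discretize the two ends of an edge separately.

\begin{lemma}\label{LEM:JENSEN}
If $f:J\to[0,1]$ is Borel and $h=\Ebb_nf$, then $\|s_{a,n}^f\|_b\le\|s_a^h\|_b$.
\end{lemma}

\begin{proof}
For a bounded Borel function $F\ge0$ on $J^2$, we count weighted copies of
$K_{a,b}$ from either side:
\begin{align}
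Q(F)&=\int_{J^a}\Big(\int_J h(y)\prod_{i=1}^aF(x_i,y)\,d\pi(y)\Big)^b d\pi^a(x)
\label{EQ:Q1}\\
&=\int_{J^b}\Big(\int_J\prod_{j=1}^bF(x,y_j)\,d\pi(x)\Big)^a
\prod_{j=1}^bh(y_j)\,d\pi^b(y).\label{EQ:Q2}
\end{align}
Since $W_n(x,\cdot)$ is constant on the classes, $s_{a,n}^f=s_{a,n}^h$, and so
$Q(W_n)=\|s_{a,n}^f\|_b^b$.

Put $K(x,y)=P_y(C)/\pi(C)$ for $x\in C\in\PP_n$. Averaging $K(x,\cdot)$ over the
classes gives $W_n(x,\cdot)$. Hence the inner integral in \eqref{EQ:Q2} for
$W_n$ arises from the one for $K$ by averaging over the cells of the product
partition $\PP_n^b$. The weight $\prod_jh(y_j)$ is constant on these cells, so
$Q(W_n)\le Q(K)$ by Jensen's inequality.

On a cell $C$ of $\PP_n^a$, the inner integral in \eqref{EQ:Q1} for $K$ equals
$\sigma_a^h(C)/\pi^a(C)$, which is the average of $s_a^h$ over $C$. So
$Q(K)\le\|s_a^h\|_b^b$, again by Jensen's inequality.
\end{proof}

\begin{lemma}\label{LEM:CONV}
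{\rm(i)} If $a\ge2$, then the space is $(b,a)$-loose.

{\rm(ii)} If $b\ge2$, then $s_{k,n}^f\to s_k^f$ in $L^b$ for all $k\le a$ and
all Borel functions $f:J\to[0,1]$.
\end{lemma}

\begin{proof}
(i) Taking $h=1$ and $F=W_n$ in \eqref{EQ:Q1} and \eqref{EQ:Q2}, and using Lemma
\ref{LEM:JENSEN}, we get
\[
\|s_{b,n}^1\|_a^a=\|s_{a,n}^1\|_b^b\le\|s_a^1\|_b^b .
\]
So a subsequence of $(s_{b,n}^1)$ has a weak limit $s\in L^a(\pi^b)$. By
\eqref{EQ:WEAK}, the finite measures $s\cdot\pi^b$ and $\sigma_b$ agree on
boxes, and hence they are equal.

(ii) Integrating out a variable is a contraction in $L^b$, so we may take $k=a$.
Let $h_n=\Ebb_nf$. Then
\[
\|s_a^{h_n}-s_a^f\|_1\le\|h_n-f\|_1\to0\qquad\text{and}\qquad
0\le s_a^{h_n}\le s_a^1\in L^b,
\]
so $s_a^{h_n}\to s_a^f$ in $L^b$ by dominated convergence. Lemma
\ref{LEM:JENSEN} now gives $\limsup\|s_{a,n}^f\|_b\le\|s_a^f\|_b$. Indicators of
boxes span a dense subspace of the dual of $L^b$, so this bound and
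\eqref{EQ:WEAK} show that $s_{a,n}^f\to s_a^f$ weakly. The Radon--Riesz theorem
finishes the proof.
\end{proof}

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem \ref{THM:DENSITY}]
The space is also $(b,a)$-loose, by Lemma \ref{LEM:CONV}(i) if $a\ge2$ and by
hypothesis if $a=1$. So for every $v\in V$ and $N\subseteq N(v)$ we can let
$\kappa_{v,N}$ be the kernel $\psi_{|N|}$, with leaves indexed by $N$ and center
$v$. For $S\subseteq V$, define
\[
\mu_S=\pi^{S\cap X}\prod_{v\in S\cap Y}\kappa_{v,N(v)\cap S},\qquad
\mu'_S=\pi^{S\cap Y}\prod_{v\in S\cap X}\kappa_{v,N(v)\cap S}.
\]
By \eqref{EQ:TONELLI}, the kernels in each product commute. Hence $(\mu_S)$
satisfies \eqref{EQ:NODE} for $v\in Y$, and $(\mu'_S)$ satisfies it for $v\in
X$.

We claim that $\mu_S$ is finite and that $\eta_n^{G[S]}\to\mu_S$ on boxes. The
degree bounds pass to induced subgraphs, so it suffices to treat $S=V$. For a
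box $C=\prod_vC_v$, put $f_v=\one_{C_v}$ and $C_X=\prod_{u\in X}C_u$. Then
\begin{align*}
\mu_V(C)&=\int_{C_X}\prod_{v\in Y}s_{\deg(v)}^{f_v}(x_{N(v)})\,d\pi^X(x),\\
\eta_n^G(C)&=\int_{C_X}\prod_{v\in Y}s_{\deg(v),n}^{f_v}(x_{N(v)})\,d\pi^X(x).
\end{align*}
By \eqref{EQ:FINNER}, such an integral is a bounded multilinear function of its
factors, each taken in $L^b$. So $\mu_V$ is finite, and for $b\ge2$ the
convergence follows from Lemma \ref{LEM:CONV}(ii). For $b=1$ the sets $N(v)$
$(v\in Y)$ are disjoint, so the integrals factorize and \eqref{EQ:WEAK} applies.
This proves the claim.

Interchanging $X$ with $Y$ and $a$ with $b$, we get the same claim for $\mu'_S$.
Thus $\mu_S$ and $\mu'_S$ are finite measures that agree on boxes, and so
$\mu_S=\mu'_S$. Therefore \eqref{EQ:NODE} holds for every node, and the family
is decreasing and Markovian by Lemma \ref{LEM:NODE}. It is normalized, since
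$\psi_0=\pi$ and $\pi\psi_1=\eta$. The definition of $\mu_V$ does not involve
the sequence $(\PP_n)$, which was arbitrary, so $\eta^G=\mu_V$ is partition
approximable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:GIRTH}]
The complete bipartite subgraphs of such a graph are stars with at most $k$
leaves. A $k$-loose space is $(k,1)$-loose, so these stars are well-measured by
Theorem \ref{THM:DENSITY}. Now apply Theorem \ref{THM:MAIN}.
\end{proof}

\begin{example}[The case $a=1$]\label{EXA:A1}
Suppose that the star $K_{1,b}$ has a good family. By \eqref{EQ:GLUE}, the
measure of the whole star is the distribution of the random $b$-star, and the
measure of its set of leaves is $\pi^b$. The decreasing property then says that
the space is $b$-loose. On the other hand, every Markov space is $(1,b)$-loose,
because $\sigma_1=\pi$, while the uniform measure on the diagonal of $[0,1]^2$
is not $2$-loose. So the proviso in Theorem \ref{THM:DENSITY} is necessary.

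It is needed only for well-measuredness. If $a=1$, then $G$ is a disjoint union
of stars, and \eqref{EQ:WEAK} shows in every Markov space that $\eta_n^G$
converges on boxes to the distribution of independent random stars.
\end{example}

\section{Open problems}

\begin{prob}
Theorem \ref{THM:MAIN} reduces the existence question to complete bipartite
graphs, and Theorem \ref{THM:DENSITY} treats these when the density is finite.
Find a usable criterion for $K_{a,b}$ to be well-measured with infinite density.
\end{prob}

\begin{prob}
It is asked in \cite{KLS} whether the measures in Corollary \ref{COR:GIRTH} are
partition approximable. Our convergence proof needs both a bipartition and an
integrability condition. Is the answer positive at least in $(k,k)$-loose
spaces?
\end{prob}

\end{document}
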